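\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Iterative roots of polynomials and entire functions]{Iterative roots of complex polynomials and entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map $g$ is an iterative root of order $r$ of a map $f$ if $g^r=f$. Rice, Schweizer and Sklar showed in 1980 that a quadratic polynomial on $\C$ has no iterative root, however irregular. We solve the existence problem for polynomials of every degree $d$ and roots of every order $r$. The answer consists of congruences on $d$ and a condition on an explicit finite set. For $r<d$ it is a closed criterion in terms of the numbers of cycles, except for certain polynomials with multiple fixed points. In particular, a polynomial has an iterative square root if and only if it has an even number of cycles of each even length and does not have a unique critical point that is periodic of even period. Thus $z^3-z$ and $z^4+1$ have square roots, while $z^4-1$ has none. We also prove that every transcendental entire function has iterative roots of all orders.
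\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $f$ be a self-map of a set $X$ and let $r\ge 2$ be an integer. A map $g:X\to X$ satisfying
\begin{equation}\label{root}
g^r=f,
\end{equation}
where $g^r$ is the composition of $r$ copies of $g$, is an {\it iterative root of order $r$} of $f$. We also call it an {\it $r$-th root}, or a {\it square root} when $r=2$. Equation \eqref{root} goes back to Babbage \cite{Babbage}, and accounts of its theory can be found in \cite{BJ,KCG,Targonski}. In this paper no regularity is required of $g$, and the axiom of choice is used freely. The solvability of \eqref{root} then depends only on the directed graph with edges $x\to f(x)$. Isaacs \cite{Isaacs} analysed square roots from this point of view, but such an analysis does not by itself tell us whether a given classical function has a root.

The best known instance of the problem is that of a polynomial $P:\C\to\C$ of degree $d\ge 2$. Rice, Schweizer and Sklar proved in \cite{RSS} that $P$ has no iterative root of any order when $d=2$, and no root of order greater than $d(d-1)$ in general. Choczewski and Kuczma proved in \cite{CK} that $P$ has no root of prime order greater than $d$, and they also considered cubic polynomials. Solarz found an obstruction for the monomials $z^d$ in terms of the residues of $d^p-d$ modulo $p^2$, with $p$ prime. These results are summarized in \cite{BG2}. Further obstructions to the existence of roots were studied by Bogatyi \cite{Bogatyi}.

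These are theorems of non-existence, and they leave open the question of which polynomials do have roots. To our knowledge it has not been answered even for square roots of cubics or quartics. We answer it for all degrees and all orders. Let $c_k$ be the number of cycles of $P$ of length $k$, and let $r_k$ be the largest divisor of $r$ all of whose prime factors divide $k$. It is classical that $r_k$ must divide $c_k$ if $P$ has an $r$-th root. We find a second obstruction: if $P$ has only one critical point and this point has period $k$, then $k\equiv 1\pmod r$. Our main result (Theorem \ref{main}) says that for $r<d$ these two conditions are sufficient, unless $d-r<c_1<r$. The exception can occur only if $P$ has a multiple fixed point, and it never occurs for $r=2$. In the exceptional case, and for $r\ge d$, the criterion is a finite search rather than a closed formula (Theorem \ref{finite}).

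Several explicit statements follow. No polynomial of degree $d\equiv 2\pmod 4$ has a square root. If $d\equiv 0,1\pmod 4$, then every polynomial without parabolic cycles has one, apart from those excluded by the second obstruction. If $d\equiv 3\pmod 4$, then square roots occur, but only in the presence of a parabolic cycle (Corollary \ref{square}). We determine the cubic polynomials that have roots (Corollary \ref{cubic}), and the degrees in which, as in degree two, no polynomial has any root (Corollary \ref{degrees}).

The difficulty in constructing roots comes from the critical values. Isomorphic components of the graph of a map are easily combined into a root. However, a component that contains a critical value need not be isomorphic to any other, and the critical orbits can meet each other and the cycles in infinitely many patterns. We treat all these patterns at once by building the root out of infinite rays. This reduces the problem to covering a cycle by arcs with prescribed multiplicities (Proposition \ref{arcs}).

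Section \ref{sec2} contains the necessary conditions, which hold on arbitrary sets. In Section \ref{sec3} we construct roots on unions of components, and in Section \ref{sec4} we count the cycles of a polynomial. The classification is proved in Section \ref{sec5}. In Section \ref{sec6} we show that for transcendental entire functions there is no obstruction at all (Theorem \ref{entire}).

\section{Maps on arbitrary sets}\label{sec2}

We write $\#A$ for the cardinality of a set $A$, and $\Z_L=\Z/L\Z$ for $L\ge 0$, so that $\Z_0=\Z$. Throughout the paper $r\ge 2$, the number $r_k$ is as in the Introduction, and the period of a point is its least period.

Let $f:X\to X$. A set $A\subseteq X$ is {\it invariant} if $f(A)\subseteq A$. We then say that $f$ has an $r$-th root {\it on $A$} if $f|_A:A\to A$ has an $r$-th root. Two points $x,y$ belong to the same {\it component} if $f^m(x)=f^n(y)$ for some $m,n\ge 0$. A component contains at most one cycle. Its {\it period} is the length of that cycle, and is $0$ if there is no cycle. Two self-maps $f$ and $f'$ are {\it conjugate} if $\phi\circ f=f'\circ\phi$ for some bijection $\phi$. Conjugacy preserves the existence of roots, and roots on disjoint invariant sets combine to a root on their union.

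The first two lemmas are standard (cf. \cite{Isaacs,RSS,Targonski}).

\begin{lemma}\label{cycles}
Let $g^r=f$. Every cycle of $f$ is contained in a cycle of $g$. A cycle of $g$ of length $L$ is the union of $\ell=\gcd(L,r)$ cycles of $f$ of length $k=L/\ell$, and $s=r/\ell$ is coprime to $k$. In particular, if $f$ has finitely many cycles of length $k$, then their number is divisible by $r_k$.
\end{lemma}

\begin{proof}
The maps $f$ and $g$ have the same periodic points. On a cycle of $g$ they act as $j\mapsto j+r$ and $j\mapsto j+1$ on $\Z_L$, so the cycles of $f$ there are the residue classes modulo $\ell$. Since $\gcd(s,k)=1$, the number $r_k$ divides $\ell$.
\end{proof}

\begin{lemma}\label{conj}
Let $f:X\to X$ and $f':X'\to X'$. Let $T\subseteq X$ and $T'\subseteq X'$ be invariant sets that meet every forward orbit, and let $\phi:T\to T'$ be a conjugacy such that
\[
\#\big(f^{-1}(x)\setminus T\big)=\#\big((f')^{-1}(\phi(x))\setminus T'\big)\quad\text{for all }x\in T.
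\]
Suppose that all points of $X\setminus T$ and of $X'\setminus T'$ have one and the same number, finite or infinite, of preimages. Then $f$ and $f'$ are conjugate.
\end{lemma}

\begin{proof}
Put $T_n=f^{-n}(T)$ for $n\ge0$ and $T_{-1}=\emptyset$. These sets increase to $X$, and $T_{n+1}\setminus T_n$ is the disjoint union of the sets $f^{-1}(x)\setminus T$ with $x\in T_n\setminus T_{n-1}$. If $x\notin T$, then $f^{-1}(x)$ does not meet $T$. The same holds for $f'$. Hence $\phi$ can be extended from $T_n$ to $T_{n+1}$ by choosing, for each such $x$, a bijection of $f^{-1}(x)\setminus T$ onto $(f')^{-1}(\phi(x))\setminus T'$.
\end{proof}

The next result gives two further obstructions. The technique of excluding roots by comparing the sizes of successive inverse images of a distinguished point appears in \cite[Theorem 2.4]{BG1}. There the point has unusually many preimages, whereas in Case (ii) below it has unusually few.

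\begin{proposition}\label{count}
Let $f:X\to X$ be surjective with finite fibres, and let $g^r=f$. Let $\Gamma$ be a cycle of $g$, with $L,\ell,k,s$ as in Lemma \ref{cycles}, and let $m\ge 2$.
\begin{description}
\item[Case (i)] If $\#f^{-1}(x)=m$ for all $x\in\Gamma$, then $s\le m-1$.
\item[Case (ii)] If $\#f^{-1}(v)=1$ for some $v\in\Gamma$ and $\#f^{-1}(x)=m$ for all $x\in X\setminus\{v\}$, then $k\equiv 1\pmod r$.
\end{description}
\end{proposition}

\begin{proof}
The map $g$ is surjective and has finite fibres. So for each point $v$ the sequence $n_i=\#g^{-i}(v)$ is non-decreasing.

\noindent{\bf Case (i):} Call $x\in\Gamma$ {\it simple} if $\#g^{-1}(x)=1$. Let $x$ be simple, with $g^{-1}(x)=\{y\}$. Then $y\in\Gamma$, so both $f^{-1}(x)$ and $g^{-1}(f^{-1}(x))=f^{-1}(y)$ have $m$ elements. Hence every point of $f^{-1}(x)$ has exactly one preimage under $g$. In particular, the point of $f^{-1}(x)\cap\Gamma$ is simple. Therefore the simple points form a union of cycles of $f$. Since $m\ge2$, not all points of $\Gamma$ are simple, and so some cycle $\Gamma'\subseteq\Gamma$ of $f$ has no simple point.

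Take any $v\in\Gamma$. The set $g^{-i}(v)$ meets $\Gamma'$ for exactly $s$ of the values $i=0,1,\ldots,r-1$, and $n_{i+1}>n_i$ for each of these values. Thus $m=n_r\ge 1+s$.

\noindent{\bf Case (ii):} If $L=1$, then $k=1$. Let $L\ge 2$. We have $n_0=\cdots=n_r=1$. Also $g^{-(i+r)}(v)=f^{-1}(g^{-i}(v))$, and $v\in g^{-i}(v)$ exactly when $L$ divides $i$. Hence
\[
n_{i+r}=m\,n_i\quad(1\le i\le L-1),\qquad n_{L+r}=m(n_L-1)+1 .
\]
The first relation gives $n_i=m^{\lfloor (i-1)/r\rfloor}$ for $1\le i\le L$. Since $n_{L+r}\ge n_{L+r-1}=m\,n_{L-1}$, the second gives $n_L>n_{L-1}$. Therefore $r$ divides $L-1$. It follows that $\ell=1$ and $k=L\equiv1\pmod r$.
\end{proof}

\section{Roots on components of a polynomial}\label{sec3}

In this section and the next two, $P:\C\to\C$ is a polynomial of degree $d\ge 2$, and critical and periodic points are understood to lie in $\C$. For $x\in\C$ and $A\subseteq\C$, put
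\[
\delta(x):=d-\#P^{-1}(x),\qquad w(A):=\sum_{x\in A}\delta(x).
\]
We call $w(A)$ the {\it weight} of $A$. Since $\delta(x)$ is the number of zeros of $P'$ in $P^{-1}(x)$, counted with multiplicity, we have $w(\C)=d-1$. A component is {\it regular} if its weight is zero, and {\it singular} otherwise.

For a non-periodic point $y$, let $B(y):=\bigcup_{n\ge0}P^{-n}(y)$ and $b(y):=w(B(y))$. As $y$ runs through the non-periodic preimages of a point $x$, the sets $B(y)$ are pairwise disjoint and do not contain $x$, for otherwise one of these preimages would be periodic.

We fix a {\it spine} in each component. If the period is positive, the spine is the cycle. If the period is $0$, the spine is a two-sided orbit $(x_n)_{n\in\Z}$, with $P(x_n)=x_{n+1}$, that contains no critical value. To find one, take $x_0$ in the component such that its forward orbit, including $x_0$ itself, avoids the finitely many critical values. One of the $d$ preimages $y$ of $x_0$ has $b(y)=0$, and we continue backwards inside $B(y)$.

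For $x\in\C$, let $E(x)$ be the set of those $y\in P^{-1}(x)$ that are not on a spine and satisfy $b(y)\ge1$. If $C$ is the component of $x$, then
\begin{equation}\label{weights}
\delta(x)+\sum_{y\in E(x)}b(y)\le w(C),
\end{equation}
and the left side equals $b(x)$ when $x$ is not on the spine.

An {\it arc} in $\Z_L$ is a sequence $(j,j+1,\ldots,j+\lambda-1)$ of length $\lambda$, where $1\le\lambda\le r$. It {\it starts} at its first term and {\it ends} at its last term. It is {\it full} if $\lambda=r$, and {\it short} otherwise. An arc may wind around $\Z_L$ several times, and it {\it covers} a point as many times as the point occurs in it. A family of arcs may contain several copies of the same arc, and these are regarded as distinct members.

\begin{proposition}\label{arcs}
Let $Y$ be a union of components. Suppose that the union of their spines is identified with $\Z_L$, where $L\ge0$, in such a way that $P(j)=j+r$. Suppose further that there is a family of arcs in $\Z_L$ with the following properties.
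\begin{description}
\item[{\rm (A1)}] Each $j\in\Z_L$ is covered exactly $d-1-\delta(j)$ times in total.
\item[{\rm (A2)}] To each short arc is assigned a full arc of the family with the same start, called its host.
\item[{\rm (A3)}] For each $j\in\Z_L$, distinct arcs ending at $j$ are assigned to the points of $E(j)$. If the arc assigned to $y$ is the host of $h\ge0$ short arcs, then $h+b(y)\le d-1$.
\end{description}
Then $P$ has an $r$-th root on $Y$.
\end{proposition}

\begin{proof}
We construct a self-map $g$ of an abstract set $Z\supseteq\Z_L$ such that $g^r$ is conjugate to $P|_Y$. On $\Z_L$ put $g(j)=j+1$. To {\it attach a ray} at a point $z$ means to add new points $u_0,u_1,\ldots$ with $g(u_0)=z$ and $g(u_{i+1})=u_i$. The point $u_0$ is the {\it head} of the ray. Some heads will be labelled by points of $Y$.

\medskip
\noindent{\it Step 1: Attach one ray for each arc.}

For each full arc starting at $j$, attach a ray at $j$. For each short arc of length $\lambda$, attach a ray at the point $u_{r-\lambda-1}$ of the ray of its host; note that $0\le r-\lambda-1\le r-2$. All these rays form the first generation.

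Let $(u_i)$ be the ray of an arc with start $j$ and length $\lambda$. The orbit of $u_i$ enters $\Z_L$ at $j$, after $r-\lambda+1+i$ steps. Thus $g^r(u_i)\in\Z_L$ exactly when $i\le\lambda-1$, and
\begin{equation}\label{cover}
g^r(u_i)=j+\lambda-1-i\qquad(0\le i\le\lambda-1).
\end{equation}
If the arc is assigned to $y$ in (A3), give its head the label $y$. By \eqref{cover}, $g^r$ sends this head to the end of the arc, which is $P(y)$.

\medskip
\noindent{\it Step 2: Attach the later generations.}

Suppose that generation $n$ has just been constructed, and let $(u_i)$ be one of its rays. For $0\le i\le r-2$, let $a_i$ be the number of rays already attached at $u_i$, and put $h=a_0+\cdots+a_{r-2}$. Thus $h=0$ unless $(u_i)$ is the ray of a host. Put $\varepsilon=\delta(y)$ if $u_0$ has the label $y$, and $\varepsilon=0$ if it has no label. Define
\begin{equation}\label{recursion}
a_{r-1}=d-1-\varepsilon-h,\qquad a_r=a_0+\varepsilon,\qquad a_{i+r}=a_i\quad(i\ge1).
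\end{equation}

If $u_0$ has no label, then $a_{r-1}\ge0$ by (A1), because short arcs with a common host all cover its start. If $u_0$ has the label $y$, then $h+b(y)\le d-1$. This is (A3) when $n=1$, and it holds for $n>1$ because $h=0$. Hence
\[
a_{r-1}\ge b(y)-\delta(y)\ge\#E(y).
\]

Now attach $a_i$ rays of generation $n+1$ at $u_i$, for every $i\ge r-1$. If $u_0$ has the label $y$, use the points of $E(y)$, once each, to label $\#E(y)$ of the heads attached at $u_{r-1}$. The map $g^r$ sends these heads to $u_0$. Let $Z$ be the union of $\Z_L$ and the rays of all generations.

\medskip
\noindent{\it Step 3: Count the preimages under $g^r$.}

A point on a ray of the second or a later generation needs more than $r$ steps to reach $\Z_L$. So \eqref{cover} and (A1) show that $j\in\Z_L$ has $d-1-\delta(j)$ preimages under $g^r$ outside $\Z_L$. It has one more in $\Z_L$, and thus $\#g^{-r}(j)=d-\delta(j)$.

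Next, let $(u_i)$ be any ray. A ray attached to it is not the ray of a host, so nothing is attached at the first $r-1$ points of that ray. Consequently $g^{-r}(u_i)$ consists of $u_{i+r}$ and of exactly one point from each ray attached at one of $u_i,\ldots,u_{i+r-1}$. By \eqref{recursion},
\[
\#g^{-r}(u_i)=1+a_i+\cdots+a_{i+r-1}=
\begin{cases}d-\varepsilon&\text{if }i=0,\\ d&\text{if }i\ge1.\end{cases}
\]

\medskip
\noindent{\it Step 4: Identify $g^r$ with $P|_Y$.}

Let $T\subseteq Y$ consist of $\Z_L$ and the points $y\in Y\setminus\Z_L$ with $b(y)\ge1$. Let $T'\subseteq Z$ consist of $\Z_L$ and the labelled heads. These sets are invariant under $P$ and $g^r$ respectively, and they meet every forward orbit. Each $y\in T\setminus\Z_L$ belongs to $E(P(y))$. By induction on the number of steps it takes to reach $\Z_L$, it is the label of exactly one head. By Steps 1 and 2, the labels together with the identity on $\Z_L$ give a conjugacy between $P|_T$ and $g^r|_{T'}$.

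By Step 3, corresponding points of $T$ and $T'$ have the same finite number of preimages, and hence the same number outside $T$ and $T'$. All the remaining points of $Y$ and of $Z$ have $d$ preimages. Lemma \ref{conj} completes the proof.
\end{proof}

One choice of arcs suffices for nearly all our purposes.

\begin{lemma}\label{group}
Let $C_1,\ldots,C_\ell$ be distinct components of the same period $k\ge0$, and let $r=\ell s$ with $\gcd(s,k)=1$. Let $1\le t\le\ell$ be such that $C_i$ is regular for $i>t$, and put $F=d-1-st$. Suppose that $\delta(x)\le F$ for all $x$ on the spines of these components, and that $w(C_i)\le F+1$ for all $i$. Then $P$ has an $r$-th root on $C_1\cup\cdots\cup C_\ell$.
\end{lemma}

\begin{proof}
Put $L=k\ell$. Since $\gcd(s,k)=1$, which means $s=1$ when $k=0$, the orbits of the bijection $j\mapsto j+r$ of $\Z_L$ are the residue classes modulo $\ell$. So we can identify the spine of $C_i$ with the class of $i$ in such a way that $P(j)=j+r$. Call $j$ {\it marked} if its class is one of $1,\ldots,t$. If $j$ is not marked, then $\delta(j)=0$ and $E(j)=\emptyset$.

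For each marked $j$, let $\lambda$ be the least positive integer such that $j'=j+\lambda$ is marked, so that $\lambda\le\ell\le r$. Take the following arcs starting at $j+1$:
\begin{itemize}
\item one full arc, which we call {\it principal};
\item $F-\delta(j')$ further arcs of length $\lambda$;
\item $\delta(j')$ arcs of length $\lambda-1$, omitted if $\lambda=1$.
\end{itemize}
The principal arcs cover each point $st$ times. The other arcs cover each point $x$ exactly $F-\delta(x)$ times. This gives (A1). For (A2), let each short arc be hosted by the principal arc with the same start. Then a host has at most $F$ short arcs.

Let $j'$ be marked. One principal arc ends at $j'$, and so do at least $F-\delta(j')$ non-principal arcs. By \eqref{weights},
\[
\#E(j')\le\sum_{y\in E(j')}b(y)\le F+1-\delta(j').
\]
If $\#E(j')\le F-\delta(j')$, assign only non-principal arcs to the points of $E(j')$; for these $h=0$. Otherwise use the principal arc as well. In that case $b(y)=1$ for all $y\in E(j')$, and so $h+b(y)\le F+1\le d-1$. Thus (A3) holds, and Proposition \ref{arcs} applies.
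\end{proof}

We call a collection of components {\it tight} if its total weight is $d-1$ and one of its members has weight $1$.

\begin{corollary}\label{blocks}
The polynomial $P$ has an $r$-th root on each of the following sets:
\begin{description}
\item[{\rm (i)}] the union of all components of period $0$;
\item[{\rm (ii)}] a union of $\ell$ regular components of period $k\ge1$, where $r=\ell s$, $\gcd(s,k)=1$ and $s\le d-1$;
\item[{\rm (iii)}] a component of period $1$ and of weight at most $d-1-r$;
\item[{\rm (iv)}] a union of $r$ components of the same period $k\ge1$, provided that they do not form a tight collection and contain no periodic point $v$ with $\delta(v)=d-1$;
\item[{\rm (v)}] a component of period $k\equiv1\pmod r$ that contains a periodic point $v$ with $\delta(v)=d-1$.
\end{description}
\end{corollary}

\begin{proof}
(i) Each component is countable, and so is the set of periodic points. Hence there are infinitely many components of period $0$, of which only finitely many are singular. Divide them into collections of $r$ components with at most one singular member each. Now apply Lemma \ref{group} with $s=t=1$ and $F=d-2$, recalling that $\delta=0$ on these spines.

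(ii), (iii) Apply Lemma \ref{group} with $t=1$, taking $\ell=1$ and $s=r$ in (iii).

(iv) By (ii) we may assume that the number $t$ of singular members is positive. Take $s=1$, so that $F=d-1-t\ge0$. Each member has weight at most $d-1-(t-1)=F+1$. Suppose that $\delta(x)>F$ for a point $x$ on one of the spines. Then $\delta(x)=d-t$, so $t\ge2$ by hypothesis. The other $t-1$ singular members must have weight $1$, and the collection is tight. This is excluded, so Lemma \ref{group} applies.

(v) Here $v$ is the only critical value, so $E(x)=\emptyset$ for all $x$ on the cycle. As $\gcd(k,r)=1$, we can identify the cycle with $\Z_k$ so that $v=0$ and $P(j)=j+r$. For each integer $i$ with $0\le i<(k-1)/r$, take $d-1$ full arcs starting at $1+ir$. They cover each $j\ne0$ exactly $d-1$ times and do not cover $0$. So Proposition \ref{arcs} applies.
\end{proof}

\section{Cycles of polynomials}\label{sec4}

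Recall that $c_k$ is the number of cycles of $P$ of length $k$. With $\mu$ denoting the M\"obius function, put
\[
N_k:=\frac1k\sum_{j\mid k}\mu(k/j)\,d^j .
\]
This is the number of primitive words of length $k$ on $d$ letters, up to rotation. We have $N_1=d$ and $N_k\to\infty$. The words $a^{k-1}b$ with $a\ne b$ show that
\begin{equation}\label{necklace}
N_k\ge \frac{d(d-1)}2\qquad(k\ge2).
\end{equation}

We use the following classical theorem of Leau and Fatou (see \cite[\S10]{Milnor}). Suppose that a cycle of length $j$ is {\it parabolic}, that is, its multiplier is a primitive $m$-th root of unity for some $m\ge1$. Then there is an integer $\nu\ge1$ such that each point of the cycle is a fixed point of $P^{jm}$ of multiplicity $\nu m+1$ and has $\nu m$ immediate basins. The $j\nu m$ immediate basins are permuted by $P$ in $\nu$ cycles of length $jm$. Each cycle of basins contains a critical point, whose forward orbit is infinite and converges to the parabolic cycle.

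Let $\nu_k$ be the total number of cycles of length $k$ of immediate parabolic basins of $P$. Let $W$ be the total weight of the components of positive period. The following consequence of the above theorem is well known.

\begin{lemma}\label{fatou}
We have $c_k=N_k-\nu_k$ for all $k\ge1$. The sum $\sum_k\nu_k$ is at most the number of distinct critical points with infinite forward orbit. In particular, $W+\sum_k\nu_k\le d-1$.
\end{lemma}

\begin{proof}
A zero of $P^n(z)-z$ is simple unless it lies on a parabolic cycle as above with $jm\mid n$, in which case its multiplicity is $\nu m+1$. Therefore $d^n=\sum_{k\mid n}k(c_k+\nu_k)$ for all $n$, and M\"obius inversion gives the first assertion. The second holds because distinct basins are disjoint. The third follows, since a critical point with infinite orbit contributes to the weight of a component of period $0$.
\end{proof}

For a prime $p$, let $\ord_p(n)$ be the exponent of $p$ in $n$. We recall the elementary identity
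\begin{equation}\label{lte}
\ord_p(x^n-1)=\ord_p(x-1)+\ord_p(n).
\end{equation}
It holds if $p$ is odd and $x\equiv1\pmod p$, and if $p=2$ and $x\equiv1\pmod4$. A {\it prime power} will always be greater than $1$.

\begin{lemma}\label{arith}
Let $q=p^a$ be a prime power.
\begin{description}
\item[{\rm (i)}] If $pq\mid d^p-d$, then $q\mid N_k$ for every multiple $k$ of $p$.
\item[{\rm (ii)}] If $p=2$ and $2q\mid d+1$, then $N_2\equiv1\pmod q$, and $q\mid N_k$ for every even $k\ge4$.
\item[{\rm (iii)}] If $q\mid N_k$ for all large multiples $k$ of $p$, then the hypothesis of {\rm (i)} or that of {\rm (ii)} holds.
\end{description}
\end{lemma}

\begin{proof}
Write $k=p^eu$ with $e\ge1$ and $p\nmid u$. Then
\begin{equation}\label{moebius}
kN_k=\sum_{j\mid u}\mu(u/j)\big(d^{jp^e}-d^{jp^{e-1}}\big).
\end{equation}
We use the fact that $x\equiv y\pmod{p^n}$, with $n\ge1$, implies $x^p\equiv y^p\pmod{p^{n+1}}$.

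(i) By this fact $d^{p^e}\equiv d^{p^{e-1}}\pmod{p^{a+e}}$. So \eqref{moebius} gives $p^{a+e}\mid kN_k$.

(ii) We have $d^2\equiv1\pmod{2^{a+2}}$. If $e\ge2$, then $d^{2^{e-1}}\equiv1\pmod{2^{a+e}}$, and again $2^{a+e}\mid kN_k$. If $e=1$, then each bracket in \eqref{moebius} is congruent to $2$ modulo $2q$. Hence $uN_k\equiv\sum_{j\mid u}\mu(u/j)\pmod q$. The last sum is $1$ for $u=1$ and $0$ for $u>1$.

(iii) Suppose first that $p\mid d$. For a large prime $u$, formula \eqref{moebius} gives $puN_{pu}\equiv-(d^p-d)\pmod{pq}$, and so $pq\mid d^p-d$. Suppose next that $p\nmid d$, and take $k=p^e$ with $e$ large. By \eqref{moebius} and \eqref{lte},
\[
a\le\ord_p(N_k)=\begin{cases}\ord_p(d^{p-1}-1)-1&\text{if $p$ is odd},\\ \ord_2(d^2-1)-2&\text{if }p=2.\end{cases}
\]
For odd $p$ this says that $pq\mid d^p-d$. For $p=2$ it says that $4q\mid d^2-1$, so that $2q$ divides $d-1$ or $d+1$.
\end{proof}

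We call a prime power $q=p^a$ {\it admissible for $d$} if $q<d$ and, in addition,
\begin{equation}\label{admissible}
pq\mid d^p-d,\qquad\text{or}\qquad p=2\ \text{ and }\ 2q\mid d+1.
\end{equation}

\begin{proposition}\label{necessary}
If $P$ has an $r$-th root, then every prime power dividing $r$ is admissible for $d$.
\end{proposition}

\begin{proof}
Let $g^r=P$ and let $q=p^a$ divide $r$. For all large $k$ we have $c_k=N_k$, and all components of period $k$ are regular. So \eqref{admissible} follows from Lemmas \ref{cycles} and \ref{arith}(iii).

Suppose that $q\ge d$. Let $k$ be large, and consider a cycle of $g$ formed by $\ell$ cycles of $P$ of length $k$. Case (i) of Proposition \ref{count} gives $r/\ell<d\le q$, which forces $p\mid\ell$. Hence $p\mid N_k$ for all large $k$. By Dirichlet's theorem we may take for $k$ a large prime with $k\equiv-1\pmod{p-1}$. Then $p\mid d^k-d$, and so either $p\mid d$ or $d^2\equiv d^{k+1}\equiv1\pmod p$.

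Thus $p$ divides one of $d-1,d,d+1$. If $p$ is odd, then $p$ has the same exponent in this number as in $d^p-d$. This is clear when $p\mid d$, and otherwise it follows from \eqref{lte} with $x=d^2$ and $n=(p-1)/2$. Hence by \eqref{admissible}, $pq$ divides one of $d-1,d,d+1$. If $p=2$, the same conclusion follows directly from \eqref{admissible}. Therefore $q\le(d+1)/2<d$, a contradiction.
\end{proof}

\section{Polynomials on the complex plane}\label{sec5}

For $k\ge1$, let $Y_k$ be the union of the components of period $k$. A root of $P$ commutes with $P$ and permutes the points of period $k$, so it leaves $Y_k$ invariant. In view of Corollary \ref{blocks}(i), $P$ has an $r$-th root on $\C$ if and only if it has one on $Y_k$ for every $k\ge1$. Put
\[
D_k:=\{r/s:\ s\mid r,\ 1\le s\le d-1,\ \gcd(s,k)=1\}.
\]

\begin{lemma}\label{regular}
Suppose that $Y_k$ contains no critical value. Then $P$ has an $r$-th root on $Y_k$ if and only if $c_k$ is a sum, possibly empty and with repetitions allowed, of elements of $D_k$.
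\end{lemma}

\begin{proof}
The condition is necessary by Lemma \ref{cycles} and Case (i) of Proposition \ref{count}, applied to $P|_{Y_k}$. It is sufficient by Corollary \ref{blocks}(ii).
\end{proof}

Fix an integer $n_0\ge0$ such that $P^{n_0}(v)$ is periodic for every critical value $v$ with finite forward orbit, and let
\[
X_k:=\{z\in\C:\ P^{n_0+2}(z)\text{ is periodic of period }k\}.
\]
This is a finite invariant subset of $Y_k$.

\begin{lemma}\label{extend}
The polynomial $P$ has an $r$-th root on $Y_k$ if and only if it has one on $X_k$.
\end{lemma}

\begin{proof}
A root on $Y_k$ leaves $X_k$ invariant. Conversely, let $g$ be a root on $X_k$. Let $K_0$ be the set of all $z$ such that $P^{n_0}(z)$ is periodic of period $k$. It is invariant under $g$, and it contains all the critical values in $Y_k$. For $1\le j\le r$ put
\[
K_j=\{z\in X_k: g^j(z)\in K_0\},\qquad \Lambda_j=K_j\setminus K_{j-1}.
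\]
The sets $K_j$ increase, and $K_r=P^{-1}(K_0)=P(X_k)\subseteq g(X_k)$. It follows that
\begin{equation}\label{onto}
g(\Lambda_{i+1})=\Lambda_i
\end{equation}
for $1\le i<r$. Define $\Lambda_{j+r}=P^{-1}(\Lambda_j)$ for $j\ge1$. Then $K_0,\Lambda_1,\Lambda_2,\ldots$ form a partition of $Y_k$.

We keep $g$ on $K_r$ and define it afresh on $\Lambda_{r+1},\Lambda_{r+2},\ldots$ in turn, preserving \eqref{onto} and the relation $g^r=P$. Suppose that $g$ is defined up to $\Lambda_{j+r-1}$, where $j\ge1$. The sets
\[
A(y)=\{z\in\Lambda_{j+r-1}: g^{r-1}(z)=y\},\qquad y\in\Lambda_j,
\]
are non-empty by \eqref{onto}, and they partition $\Lambda_{j+r-1}$. Since $A(y)\subseteq P^{-1}(g(y))$, we have $\#A(y)\le d$. On the other hand $\#P^{-1}(y)=d$, because $y\notin K_0$. So we can let $g$ map $P^{-1}(y)$ onto $A(y)$, for each $y\in\Lambda_j$. This defines $g$ on $\Lambda_{j+r}$ with the required properties.
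\end{proof}

We can now decide the problem for every polynomial and every order.

\begin{theorem}\label{finite}
Let $P$ be a polynomial of degree $d\ge2$ and let $r\ge2$. Let $\mathcal K$ be the finite set of all $k\ge1$ such that $k\le2$, or $N_k<r^2$, or $\nu_k>0$, or $Y_k$ contains a critical value. Then $P$ has an iterative root of order $r$ on $\C$ if and only if every prime power dividing $r$ is admissible for $d$ and $P$ has an iterative root of order $r$ on the finite set $X_k$ for each $k\in\mathcal K$.
\end{theorem}

\begin{proof}
Necessity follows from Proposition \ref{necessary} and Lemma \ref{extend}. For sufficiency, Lemma \ref{extend} gives a root on $Y_k$ when $k\in\mathcal K$.

Let $k\notin\mathcal K$. Then $c_k=N_k\ge r^2$, and $r_k\mid c_k$ by Lemma \ref{arith}. Since admissible prime powers are smaller than $d$, the set $D_k$ contains $r$ and the numbers $r/p^{\ord_p(r)}$ for all primes $p\nmid k$. The greatest common divisor of these numbers is $r_k$, so their residues generate the subgroup $r_k\Z/r\Z$ of $\Z_r$. In an abelian group of order at most $r$, every element is a sum of fewer than $r$ terms from any generating set. Hence $c_k\equiv\sigma\pmod r$ for some sum $\sigma<r^2$ of elements of $D_k$. Adding copies of $r$ to $\sigma$, we express $c_k$ as a sum of elements of $D_k$. By Lemma \ref{regular}, $P$ has an $r$-th root on $Y_k$.
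\end{proof}

When $r<d$, the search for roots on finite sets can be almost entirely eliminated. By Proposition \ref{necessary}, this range includes every prime power that can be the order of a root.

\begin{theorem}\label{main}
Let $P$ be a polynomial of degree $d$, and let $2\le r<d$. Suppose that $c_1\ge r$ or $c_1\le d-r$. Then $P$ has an iterative root of order $r$ on $\C$ if and only if the following two conditions hold:
\begin{description}
\item[{\rm (a)}] $r_k$ divides $c_k$ for every $k\ge1$;
\item[{\rm (b)}] if $P$ has only one critical point and this point is periodic of period $k$, then $k\equiv1\pmod r$.
\end{description}
In the remaining case $d-r<c_1<r$, the polynomial $P$ has an iterative root of order $r$ if and only if {\rm (a)} and {\rm (b)} hold and $P$ has such a root on the finite set $X_1$.
\end{theorem}

\begin{proof}
We have $\delta(v)=d-1$ exactly when $P(z)=v+\alpha(z-u)^d$ for some $\alpha$ and $u$, that is, when $v$ is the image of a unique critical point $u$. Since then $P^{-1}(v)=\{u\}$, the point $v$ is periodic if and only if $u$ is, and the periods agree. So (a) and (b) are necessary by Lemma \ref{cycles} and Case (ii) of Proposition \ref{count}.

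Assume (a) and (b). By Lemma \ref{extend}, it is enough to find a root on $Y_k$ for every $k\ge2$, and on $Y_1$ when $c_1\ge r$ or $c_1\le d-r$. Since $r<d$, we have $r_k\in D_k$. So Corollary \ref{blocks}(ii) gives a root on any union of regular components of period $k$ whose number is divisible by $r_k$.

\medskip
\noindent{\it Step 1: Dispose of the case of a unique critical point that is periodic.}

Let $k$ be its period. There is only one singular component, and $P$ has a root on it by (b) and Corollary \ref{blocks}(v). Also $r_k=1$. Hence for every $j\ge1$ the number of regular components of period $j$ is divisible by $r_j$, and we are done. From now on we assume that no periodic point $v$ has $\delta(v)=d-1$.

\medskip
\noindent{\it Step 2: Show that if $W=d-1$, then $c_k=N_k$ for all $k$ and $r\le d-2$.}

The first assertion follows from Lemma \ref{fatou}. Suppose that $r=d-1$. Let $p$ be a prime dividing $r$, and let $a=\ord_p(r)$. Then
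\[
p\,c_p=d^p-d=d\,r\,(1+d+\cdots+d^{p-2}),
\]
and the last factor is congruent to $-1$ modulo $p$. So $\ord_p(c_p)=a-1$, whereas $r_p=p^a$. This contradicts (a).

\medskip
\noindent{\it Step 3: Construct a root on $Y_k$ for $k\ge2$.}

By Lemma \ref{fatou} and \eqref{necklace}, and because $d\ge3$, the number of regular components of period $k$ is at least
\[
N_k-\nu_k-W\ge\frac{d(d-1)}2-(d-1)\ge d-2\ge r-1 .
\]
Hence we can place all singular components of period $k$ in disjoint collections of $r$ components of that period, completing the last collection with regular ones.

Suppose that one of these collections is tight. Then it contains all the singular components, and $W=d-1$. By Step 2,
\[
c_k\ge \frac{d(d-1)}2\ge2(d-2)\ge2r .
\]
So we can form a second collection of $r$ regular components, and exchange one of its members with a member of weight $1$ of the first. The two collections now have weights $d-2$ and $1$, so neither is tight.

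In either case Corollary \ref{blocks}(iv) gives a root on each collection. The components of period $k$ that are left over are regular, and their number is congruent to $c_k$ modulo $r$. By (a) it is divisible by $r_k$, so $P$ has a root on their union too.

\medskip
\noindent{\it Step 4: Construct a root on $Y_1$ when $c_1\le d-r$ or $c_1\ge r$.}

If $c_1\le d-r$, then $W\le d-1-\nu_1=c_1-1\le d-1-r$. So Corollary \ref{blocks}(iii) applies to every component of period $1$.

If $c_1\ge r$, form a collection of $r$ components of period $1$ having the largest weights. If a component of period $1$ outside the collection has weight $\omega\ge1$, then $(r+1)\omega\le d-1$, and so $\omega\le d-1-r$. The last inequality also holds for $\omega=0$. Thus Corollary \ref{blocks}(iii) applies to all the components of period $1$ outside the collection. If the collection is not tight, then Corollary \ref{blocks}(iv) applies to it.

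If it is tight, then $c_1=d>r$ and $r\le d-2$ by Step 2. Exchange a member of weight $1$ with a component of period $1$ outside the collection, which is necessarily regular. The new collection is not tight, and the component removed has weight $1\le d-1-r$. So Corollary \ref{blocks} again gives a root on $Y_1$.
\end{proof}

The additional condition in the last part of the theorem is not redundant.

\begin{example}
Let $r=13$ and
\[
P(z)=z+z(z^6-1)^3=z^7(z^{12}-3z^6+3).
\]
Here $d=19$ and $c_1=7=d-r+1$. We have $\nu_1=12$ and $W\ge\delta(0)=6$, so $\nu_k=0$ for $k\ge2$ by Lemma \ref{fatou}. Since $19^6\equiv-1\pmod{169}$, Lemma \ref{arith}(i) shows that (a) holds, and (b) is vacuous. However, a root of order $13$ would fix each of the seven fixed points of $P$ by Lemma \ref{cycles}. As $\#P^{-1}(0)=13$, Case (i) of Proposition \ref{count} with $\Gamma=\{0\}$ would give $13\le12$. So $P$ has no root of order $13$.
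\end{example}

For square roots the exceptional case does not arise.

\begin{corollary}\label{square}
A polynomial $P$ of degree $d\ge2$ has an iterative square root on $\C$ if and only if $c_k$ is even for every even $k$ and $P$ does not have a unique critical point that is periodic of even period. The condition on the numbers $c_k$ takes the following form.
\begin{description}
\item[{\rm (i)}] If $d\equiv0,1\pmod4$, it holds if and only if $\nu_k$ is even for every even $k$.
\item[{\rm (ii)}] If $d\equiv2\pmod4$, it never holds.
\item[{\rm (iii)}] If $d\equiv3\pmod4$, it holds if and only if $\nu_2$ is odd and $\nu_k$ is even for every even $k\ge4$.
\end{description}
\end{corollary}

\begin{proof}
Statements (i)--(iii) follow from Lemma \ref{fatou} and from Lemma \ref{arith} with $q=2$. For $d\ge3$ the first assertion is Theorem \ref{main}, because $d-2<c_1<2$ is impossible. For $d=2$ both sides of the equivalence are false, by (ii) and Lemma \ref{cycles}.
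\end{proof}

\begin{corollary}\label{cubic}
A cubic polynomial has no iterative root of order $r\ge3$. It has an iterative square root if and only if it has exactly two cycles of length $2$ and $\nu_k=0$ for every even $k\ge4$.
\end{corollary}

\begin{proof}
The only prime power admissible for $3$ is $2$, so Proposition \ref{necessary} gives the first assertion. Since $\sum_k\nu_k\le2$, the condition in Corollary \ref{square}(iii) says that $\nu_2=1$ and $\nu_k=0$ for even $k\ge4$. Here $\nu_2=1$ is equivalent to $c_2=2$, because $N_2=3$. It also implies that some critical point is not periodic, so the other condition of Corollary \ref{square} is automatic.
\end{proof}

\begin{example}
For $P(z)=z^3-z$ we have
\[
P^2(z)-z=z^3(z^2-2)(z^4-z^2+1),
\]
so $c_2=2$. The parabolic fixed point $0$ attracts one of the two critical points. Since $P$ is odd, it attracts both, and there is no other parabolic cycle. Hence $z^3-z$ has an iterative square root.

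The polynomial $z^4+1$ also has one, since its critical orbit tends to infinity and so all $\nu_k$ vanish. In contrast, $z^4-1$ has none, because its critical point has period $2$. These two quartics have the same number of cycles of every length.
\end{example}

Finally, we determine how far the theorem of Rice, Schweizer and Sklar extends to other degrees.

\begin{corollary}\label{degrees}
Let $d\ge2$. A prime power $q$ is the order of an iterative root of some polynomial of degree $d$ if and only if $q$ is admissible for $d$. Consequently, the following are equivalent:
\begin{description}
\item[{\rm (i)}] no polynomial of degree $d$ has an iterative root of any order;
\item[{\rm (ii)}] $d\equiv2\pmod4$, and $d^p\not\equiv d\pmod{p^2}$ for every odd prime $p<d$.
\end{description}
\end{corollary}

\begin{proof}
Admissibility is necessary by Proposition \ref{necessary}. Let $q=p^a$ be admissible. If $pq\mid d^p-d$, take $P(z)=z^d$. Its critical point is fixed, and $c_k=N_k$ for all $k$. If $p=2$ and $2q\mid d+1$, take $P(z)=z^d+z_0-z_0^d$, where $dz_0^{d-1}=-1$. Then $z_0$ is a fixed point with multiplier $-1$, and it attracts the only critical point. So $c_2=N_2-1$ and $c_k=N_k$ for $k\ne2$. In both cases $c_1=d>q$, and Lemma \ref{arith} and Theorem \ref{main} give a root of order $q$.

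A map that has a root has a root of prime order. So (i) holds exactly when no prime is admissible for $d$, which is (ii).
\end{proof}

The first three degrees satisfying these conditions are $2$, $6$ and $14$. Although a prime power order is always smaller than the degree, other orders need not be.

\begin{example}
The prime powers admissible for $9$ are $2$, $3$ and $4$, so the order of any root of $P(z)=z^9+2$ divides $12$. The critical orbit of $P$ tends to infinity, so no $Y_k$ contains a critical value, and $c_k=N_k$ for all $k$. Take $r=12$. If $\gcd(k,6)=1$, then $2,3\in D_k$ and $N_k\ge2$. Otherwise $r_k\in D_k$, and $r_k\mid N_k$ by Lemma \ref{arith}(i). By Lemma \ref{regular}, $P$ has a root of order $12$. Thus the orders of its roots are exactly $2,3,4,6$ and $12$.
\end{example}

\section{Transcendental entire functions}\label{sec6}

A polynomial of degree at most one is a constant, a translation, or affinely conjugate to a map $z\mapsto az$. In each case it has affine roots of all orders. The following theorem therefore completes the solution of \eqref{root} for all entire functions $f$.

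\begin{theorem}\label{entire}
Every transcendental entire function $f$ has an iterative root of order $r$ on $\C$, for every $r\ge2$.
\end{theorem}

\begin{proof}
By Picard's theorem, every point has countably infinitely many preimages, with at most one exception, which we denote by $v$ if it exists. In this proof a component of a map is called {\it regular} if each of its points has countably infinitely many preimages. Regular components of the same period are conjugate, by Lemma \ref{conj} applied to cycles or to forward orbits.

To {\it attach a tree} at a point $z$ means to add a copy of the set of non-empty finite sequences of positive integers. The map being constructed sends a sequence of length one to $z$, and deletes the last term of any longer sequence.

\medskip
\noindent{\it Step 1: Find roots on certain single components.}

If $f^{-1}(v)=\{v\}$, then $\{v\}$ is a component, and the identity is a root on it. Next, let $g$ consist of one fixed point with a tree attached. Then $g^r$ has a single component, which is regular and of period $1$. Hence $f$ has an $r$-th root on each regular component of period $1$.

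\medskip
\noindent{\it Step 2: Given a component $C\ne\{v\}$, find a root on the union of $C$ with any $r-1$ other components that are regular and have the same period as $C$.}

Let $T$ be the forward orbit of a point of $C$, including that point, and take the point to be $v$ if $v\in C$. On $H=T\times\{0,1,\ldots,r-1\}$ define
\[
g(x,j)=(x,j-1)\quad(j\ge1),\qquad g(x,0)=(f(x),r-1).
\]
Then $g^r(x,j)=(f(x),j)$. We modify this system as follows.

\noindent{\bf Case (i):} If $v\notin C$, attach a tree at every point of $H$.

\noindent{\bf Case (ii):} If $v\in C$ and $f^{-1}(v)=\emptyset$, delete from $H$ the points $(v,j)$ with $j\ge1$. No remaining point is mapped to them. Attach a tree at every remaining point except $(v,0)$.

\noindent{\bf Case (iii):} If $v\in C$ and $f^{-1}(v)\ne\emptyset$, add $\#(f^{-1}(v)\setminus T)$ new points and map them to $(v,r-1)$. Then attach a tree at every point of the enlarged set except $(v,0),\ldots,(v,r-1)$. For $0\le j\le r-1$ we have $g^{-(r-j)}(v,j)=g^{-1}(v,r-1)$. This set has $\#f^{-1}(v)$ elements, and one of them carries a tree because $f^{-1}(v)\ne\{v\}$. Hence $g^{-r}(v,j)$ is infinite for $j\ge1$.

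In all three cases the point $(v,0)$, if present, has $\#f^{-1}(v)$ preimages under $g^r$, and every other point has countably infinitely many. The map $g^r$ has exactly $r$ components $Z_0,\ldots,Z_{r-1}$, where $Z_j$ contains $H\cap(T\times\{j\})$. They all have the same period as $C$, and $Z_1,\ldots,Z_{r-1}$ are regular. Each point of $T$ has at most two preimages in $T$, so Lemma \ref{conj} applies to $x\mapsto(x,0)$ and shows that $f|_C$ is conjugate to $g^r|_{Z_0}$. This completes Step 2.

\medskip
\noindent{\it Step 3: Group the components.}

Suppose that $f$ has infinitely many components of period $k$. Set aside $\{v\}$ if it is one of them, and divide the others into collections of $r$ components. Each collection has at most one member that is not regular. So Steps 1 and 2 give a root on the union of all components of period $k$.

This applies to $k=0$, since each component is countable and so is the set of periodic points. It applies to every $k\ge2$ by Bergweiler's theorem \cite{Bergweiler} that a transcendental entire function has infinitely many periodic points of least period $k$ for each $k\ge2$.

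It remains to consider $k=1$. If there is no exceptional value $v$, then all components are regular and Step 1 suffices. If $v$ exists, then $(f(z)-v)/(z-v)$ has an isolated essential singularity at infinity and only finitely many zeros. By Picard's theorem it takes the value $1$ infinitely often. Hence $f$ has infinitely many fixed points, and the first paragraph of this step applies.
\end{proof}

\end{document}
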